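\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fl}{\mathrm{Flags}(\mathbb{C}^n)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\pagestyle{plain}
\title{What is the minimal model of a Schubert variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15; 14E30, 14M10, 16G20}
\maketitle

\section{Introduction}

Our aim is to construct explicit minimal models for all Schubert varieties in the complete flag variety. The construction shows that every such variety can be turned into a locally factorial local complete intersection by a projective modification that contracts no divisor.

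Write $E_p=\langle e_1,\ldots,e_p\rangle\subseteq\C^n$, and let $B\subseteq\mathrm{GL}_n(\C)$ be the stabilizer of the flag $E_\bullet$. For $w\in S_n$ and $0\le p,q\le n$, put $r_{pq}=\#\{i\le q: w(i)>p\}$. The {\bf Schubert variety} of $w$ is
\[X_w=\{F_\bullet\in\Fl \mid \mathrm{rank}(F_q\to\C^n/E_p)\le r_{pq}\mbox{ for all }p,q\},\]
and the open cell $X_w^\circ$ is the $B$-orbit on which all these inequalities are equalities. With this convention $\dim X_w=\ell(w)$; the paper \cite{WY} indexes by codimension instead.

Schubert varieties are normal and Cohen--Macaulay \cite{Br,Ra}. Stronger properties hold only when $w$ avoids certain patterns. Woo and Yong \cite{WY} determined when $X_w$ is Gorenstein (see \cite{Dou,LRY} for recent sequels), and there are similar criteria for $X_w$ to be smooth \cite{LS}, locally factorial \cite{BB}, or a local complete intersection \cite{UW}. When $X_w$ fails these tests, one wants the most economical way to repair it. A Bott--Samelson resolution usually contracts many divisors. The economical substitute is a {\bf minimal model}: a projective birational morphism $Y\to X_w$ such that $Y$ is normal, $\Q$-factorial and terminal, and $K_Y$ is nef over $X_w$. Minimal models exist by \cite{BCHM}, but the general theory does not describe them, and it does not even make $K_Y$ Cartier.

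Minimal models also govern an older problem. A resolution is {\bf small} if, for each $k\ge1$, the fibers of dimension at least $k$ lie over a set of codimension greater than $2k$. The cohomology of the fibers then computes the Kazhdan--Lusztig polynomials. Zelevinsky \cite{Ze} found small resolutions of all Schubert varieties in Grassmannians. Totaro \cite[\S8]{To} proved that a projective small resolution of a normal variety is a minimal model, and Perrin \cite{Pe} classified the minimal models, and hence the small resolutions, of minuscule Schubert varieties. In $\Fl$ there are constructions for special families \cite{BW,La}, and Da Silva \cite{DS} has studied the blow-up of the boundary of $X_w$ as a Gorenstein model. To our knowledge, no minimal model had been described for general $w$.

The idea is easiest to see for the variety of linear maps $\C^a\to\C^b$ of rank at most $r$, where $0<r<\min(a,b)$. Factor such a map as
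\[\C^a\longrightarrow V\longrightarrow\C^b,\qquad \dim V=r.\]
Requiring the first map to be surjective gives one resolution, and requiring the second to be injective gives another. These are the geometric invariant theory quotients by $\mathrm{GL}(V)$ for the characters $\det V$ and $(\det V)^{-1}$. On both, the canonical bundle is $(\det V)^{b-a}$. So we obtain the minimal model by using \emph{the canonical bundle itself} as the stability condition, perturbed if $a=b$. We will apply this rule to all the rank conditions of $X_w$ at once.

We need some definitions. Call $(p,q)$, with $0\le p,q\le n$, the vertex in row $p$ and column $q$. It is {\bf interior} if $0<p,q<n$, and on the {\bf border} otherwise. A {\bf grid} $V$ consists of vector spaces $V_{pq}$ of dimension $r_{pq}$ and linear maps
\[x:V_{p,q-1}\to V_{pq},\qquad y:V_{p-1,q}\to V_{pq},\qquad xy=yx,\]
such that column $n$ consists of the spaces $\C^n/E_p$ with their natural surjections, and row $0$ is a flag $F_\bullet$ with its inclusions. Isomorphisms of grids are required to be the identity on the border. Since $F_q\to\C^n/E_p$ factors through $V_{pq}$, the flag $\pi(V)=F_\bullet$ lies in $X_w$. Over a point of $X_w^\circ$ there is exactly one grid, namely $V_{pq}=F_q/(F_q\cap E_p)$.

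An {\bf interior subgrid} of $V$ is a collection of subspaces $S_{pq}\subseteq V_{pq}$ that is preserved by $x$ and $y$ and is zero on the border. An {\bf interior quotient} is a quotient of $V$, compatible with $x$ and $y$, that is zero on the border. A {\bf weight} $\theta$ assigns a rational number $\theta_{pq}$ to each interior vertex, and we write $\theta(S)=\sum\theta_{pq}\dim S_{pq}$. The grid $V$ is {\bf $\theta$-stable} if $\theta(S)>0>\theta(Q)$ for all nonzero interior subgrids $S$ and interior quotients $Q$. Weak inequalities define semistability. Let $\cM_\theta$ be the moduli scheme of $\theta$-semistable grids (see Section~2.1). The {\bf canonical weight} $\kappa$ is read directly from $w$:
\[\kappa(S)=\sum_{i=1}^n\big(\dim S_{w(i)-1,\,i-1}-\dim S_{w(i),\,i}\big).\]

An {\bf inversion} of $w$ is a pair $a<b$ with $w(a)>w(b)$. It is a {\bf cover} if there is no $i$ with $a<i<b$ and $w(a)>w(i)>w(b)$. The Schubert divisors $D_{ab}=X_{w(a\leftrightarrow b)}$, one for each cover, form a basis of the class group $\mathrm{Cl}(X_w)$. A vertex is {\bf covered} if it lies in the rectangle
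\[R_{ab}=\{(p,q): w(b)\le p<w(a),\ a\le q<b\}\]
of some cover $(a,b)$. Covered vertices are interior. Finally, a weight $\theta=\kappa+\epsilon$ is {\bf admissible} if
\begin{itemize}
\item $0<|\sum\epsilon_{pq}d_{pq}|<1$ for every nonzero array of integers $0\le d_{pq}\le r_{pq}$ on the interior vertices, and
\item $\epsilon_{pq}>0$ at every covered vertex.
\end{itemize}
For instance, $\epsilon_{pq}=n^{-3}$ is always allowed. For admissible $\theta$, let $M_\theta$ be the connected component of the scheme $\cM_\theta$ that contains the grids over $X_w^\circ$. Only finitely many different $M_\theta$ arise.

\begin{Theorem}\label{thm:main}
Let $w\in S_n$ and let $\theta$ be admissible. Then $M_\theta$ is a normal projective variety, and $\pi:M_\theta\to X_w$ is a minimal model that contracts no divisor. Moreover, $M_\theta$ is a locally factorial local complete intersection, with canonical bundle
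\begin{equation}\label{eq:omega}
\bigotimes_{q=1}^{n-1}\det F_q\ \otimes\ \bigotimes_{i=1}^{n}\Big(\det V_{w(i)-1,\,i-1}\otimes(\det V_{w(i),\,i})^{-1}\Big).
\end{equation}
\end{Theorem}

\begin{Example}
One cannot ask for smoothness in Theorem~\ref{thm:main}. The variety $X_{45312}$ is singular \cite{LS} and locally factorial \cite{BB}. Hence a projective birational morphism onto it that contracts no divisor is an isomorphism, and $M_\theta=X_{45312}$. The theorem is also special to type $A$; see Section~3.4.
\end{Example}

Write $\omega^{[m]}_{X_w}$ for the reflexive powers of the canonical sheaf. The {\bf canonical model} is $X_w^{\rm can}=\mathrm{Proj}\bigoplus_{m\ge0}\omega^{[m]}_{X_w}$.

\begin{Corollary}\label{cor:can}
{\rm(a)} The canonical model $X_w^{\rm can}$ is Gorenstein. It is the normalization of the image of $M_\theta$ in $\cM_\kappa$.

{\rm(b)} If $X_w$ is $\Q$-factorial at a point, then it is factorial and a local complete intersection at that point.
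\end{Corollary}

Next we identify which minimal models we have found. The answer uses a Bruhat-restricted pattern in the sense of \cite{WY}. A {\bf node} of $w$ is a quadruple $\nu=(a<a'<b<b')$ forming a $3412$ pattern, all four of whose inversions are covers. For $D=\sum d_{ab}D_{ab}$, put
\[\langle D,\nu\rangle=d_{ab'}+d_{a'b}-d_{ab}-d_{a'b'}.\]
A minimal model is {\bf untwisted} if it has a relatively ample divisor whose pushforward $D$ to $X_w$ satisfies $\langle D,\nu\rangle>0$ for every node $\nu$. The meaning of this condition is as follows. A node gives a component of the singular locus along which $X_w$ is generically a three-dimensional quadric cone times a smooth variety \cite{Co,Man}. That cone has two small resolutions, and the sign of $\langle D,\nu\rangle$ selects one of them.

\begin{Theorem}\label{thm:all}
A minimal model of $X_w$ is isomorphic over $X_w$ to $M_\theta$ for some admissible $\theta$ if and only if it is untwisted. In particular, if $w$ has no node, then the $M_\theta$ are all of the minimal models of $X_w$.
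\end{Theorem}

\begin{Corollary}\label{cor:small}
{\rm(a)} Every untwisted projective small resolution of $X_w$ is one of the $M_\theta$. If $w$ has no node, this accounts for all projective small resolutions.

{\rm(b)} Let $w$ be arbitrary, and suppose that $X_w$ has a projective small resolution. Then every smooth $M_\theta$ is a small resolution, and every $M_\theta$ is smooth at its $\kappa$-stable points.
\end{Corollary}

The preimage in $\Fl$ of a Grassmannian Schubert variety is indexed by a $3412$-avoiding permutation, so Zelevinsky's resolutions are among the $M_\theta$. Lemma~\ref{lem:trans} below detects the singular points of $M_\theta$ by linear algebra. The theorems and corollaries are proved in Section~2, and Section~3 collects some consequences.

We have not obtained a pattern criterion for the existence of a small resolution, and Theorem~\ref{thm:all} does not describe the twisted models. This leaves the following questions.

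\begin{Problem}
Characterize combinatorially the $w$ for which some $M_\theta$ is a small resolution.
\end{Problem}

\begin{Problem}
Can $X_w$ have a twisted small resolution but no untwisted one?
\end{Problem}

\begin{Problem}
Is $\cM_\theta$ connected for every admissible $\theta$?
\end{Problem}

Several ingredients come from earlier work. The grids with all maps $y$ surjective form a Bott--Samelson resolution \cite{Mag,Ci}. Grids in general are a version of the graded quiver varieties that \cite{HL,CFR} attach to quiver loci. Stability with respect to the \emph{anti}canonical character was used in \cite{FRS} to produce Fano moduli spaces for quivers without relations. The new point here is that, in the presence of relations, the canonical character forces those relations to form a regular sequence along $M_\theta$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}

\subsection{Geometry to linear algebra}

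Fix spaces $V_{pq}$ of dimension $r_{pq}$, with $V_{pn}=\C^n/E_p$. Let $\mathcal A$ be the space of all collections of maps $x,y$, \emph{commuting or not}, that are the natural surjections in column $n$ and are injective in row $0$. It is open in an affine space. The group $G_0\times G_1$ acts on it, where $G_0=\prod_{0<q<n}\mathrm{GL}(V_{0q})$ and $G_1$ is the product of the $\mathrm{GL}(V_{pq})$ over the interior vertices.

The quotient $\mathcal A/G_0$ is a vector bundle over $\Fl$. Over an affine open set $O$ on which the bundles $F_q$ are trivial, it is $O\times\mathcal A_1$ for a linear representation $\mathcal A_1$ of $G_1$. Choose bases on the border and merge the border into a single vertex of dimension one. Then $\mathcal A_1$ becomes a space of quiver representations. By King's criterion \cite{Ki}, our (semi)stability agrees with (semi)stability for the rational character
\[L_\theta=\bigotimes(\det V_{pq})^{\theta_{pq}}.\]
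The scheme $\cM_\theta$ is obtained by gluing the corresponding quotients of the subschemes $\{xy=yx\}\subseteq O\times\mathcal A_1$.

From now on $\theta$ is admissible. As $\kappa$ takes integer values, the first condition of admissibility shows that $\theta$-semistable points of $\mathcal A$ are $\theta$-stable and $\kappa$-semistable. They have trivial stabilizers: if $g$ fixes such a point, then the image of $g-1$ is both an interior subgrid and an interior quotient, so it is zero. Hence the quotient $A_\theta$ of the stable locus of $\mathcal A$ is smooth, and the $V_{pq}$ descend to vector bundles on it. The maps $xy-yx$ form a section $\mu$ of
\[\cN=\bigoplus_{1\le p,q\le n}\Hom(V_{p-1,q-1},V_{pq}),\]
and $\cM_\theta\subseteq A_\theta$ is the zero scheme of $\mu$. Put $\Omega=\omega_{A_\theta}\otimes\det\cN$.

\begin{Lemma}\label{lem:git}
The morphism $\pi:\cM_\theta\to\Fl$ is projective, and $L_\theta$ is $\pi$-ample. The line bundle $\Omega$ is given by \eqref{eq:omega}, and a positive power of $\Omega|_{\cM_\theta}$ is $\pi$-generated.
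\end{Lemma}
\begin{proof}
There are no oriented cycles among the interior vertices. So by \cite{LP}, the $G_1$-invariant functions on $\mathcal A_1$ are generated by the matrix entries of the composite maps from row $0$ to column $n$. When $xy=yx$, these composites are the natural maps $F_q\to\C^n/E_p$. Thus the affine quotient over $O$ is a closed subscheme of $O$, and the first assertion follows.

The adjoint representation of $G_0\times G_1$ has trivial determinant. Hence $\omega_{A_\theta}$ is the product of the bundles $\det\Hom(V,V')^{-1}$ over all arrows $V\to V'$, where
\[\det\Hom(V,V')=(\det V')^{\dim V}\otimes(\det V)^{-\dim V'}.\]
Let $m_{pq}=r_{p-1,q}+r_{p,q-1}-r_{p-1,q-1}-r_{pq}$, which is $1$ if $w(q)=p$ and $0$ otherwise. At an interior vertex, the exponent of $\det V_{pq}$ in $\Omega$ is
\[r_{p+1,q}+r_{p,q+1}-r_{p-1,q}-r_{p,q-1}+r_{p-1,q-1}-r_{p+1,q+1}=m_{p+1,q+1}-m_{pq}.\]
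The exponent of $\det F_q$ is $2+r_{1q}-r_{1,q+1}=1+m_{1,q+1}$, and the other border bundles are trivial. This gives \eqref{eq:omega}.

In particular, $\Omega$ differs from $L_\kappa$ by a pullback from $\Fl$. Every point of $\cM_\theta$ is $\kappa$-semistable, so some semi-invariant whose character is a positive power of $L_\kappa$ is nonzero there. This proves the last assertion.
\end{proof}

\begin{Lemma}\label{lem:trans}
The section $\mu$ fails to be transverse to the zero section at $V\in\cM_\theta$ if and only if $V$ has a nonzero interior quotient whose translate by $(-1,-1)$ is isomorphic to an interior subgrid of $V$.
\end{Lemma}
\begin{proof}
Under the trace pairing, a linear form on the fiber of $\cN$ is a collection of maps $\phi_{pq}:V_{pq}\to V_{p-1,q-1}$ for $1\le p,q\le n$. Set $\phi_{0q}=0$. By varying each $x$ and each $y$ in $\mathcal A$, we see that this form kills the image of $d\mu$ exactly when
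\[y\phi_{pq}=\phi_{p+1,q}\,y\quad(0\le p<n),\qquad x\phi_{pq}=\phi_{p,q+1}\,x\quad(0<q<n).\]
Since $y$ is surjective in column $n$, these equations force $\phi_{pn}=0$. Since $x$ is injective in row $0$, they then force $\phi_{1q}=0$. So $\phi$ identifies the interior quotient $V/\ker\phi$, translated by $(-1,-1)$, with the interior subgrid $\mathrm{im}\,\phi$. Conversely, any such identification gives a solution $\phi$.
\end{proof}

We will see that $M_\theta$ has codimension $\mathrm{rank}\,\cN$ in $A_\theta$, so Lemma~\ref{lem:trans} describes its singular points.

\subsection{Interlude: a worked example}

This subsection is not needed for the proofs. Let $w=53241$, so that $X_w=\{\dim(F_3\cap E_3)\ge2\}$. On the interior vertices,
\[(r_{pq})=\begin{pmatrix}1&2&3&4\\1&2&2&3\\1&1&1&2\\1&1&1&1\end{pmatrix},\qquad
(\kappa_{pq})=\begin{pmatrix}0&1&0&0\\1&0&-1&0\\0&-1&1&0\\0&0&0&-1\end{pmatrix}.\]
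Take a general flag with $F_3=E_3$, and a Bott--Samelson grid over it, that is, one with every $y$ surjective. The kernels of the maps $V_{pq}\to\C^5/E_p$ form an interior subgrid $S$ with
\[(\dim S_{pq})=\begin{pmatrix}0&0&1&1\\0&1&1&1\\1&1&1&1\\1&1&1&0\end{pmatrix}.\]
Thus $\kappa(S)=-1$, and the grid is unstable. Canonical stability has discarded the choice of a plane in $F_3\cap E_3$, which would give a fiber $\mathbb P^2$. The minimal model instead chooses a hyperplane containing $F_3+E_3$ and has fiber $\mathbb P^1$. This is the case $(a,b,r)=(3,2,1)$ of the introduction.

\subsection{The model in codimension one}

Let $U\subseteq X_w$ be the union of $X_w^\circ$ and the open cells of the divisors $D_{ab}$. It is open, its complement has codimension at least two, and it has no $B$-orbit of codimension two or more. Since $X_w$ is normal, $U$ is smooth. For the same reason, the $B$-equivariant map $F_\bullet\mapsto F_q\cap E_p$ from $X_w^\circ$ to a Grassmannian extends to $U$. We obtain subbundles $W_{pq}\subseteq F_q$ on $U$, contained in $E_p$ and increasing in $p$ and $q$. The quotients $V_{pq}=F_q/W_{pq}$ form a family of grids over $U$.

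\begin{Lemma}\label{lem:U}
These grids are $\theta$-stable. They identify $U$ with an open subscheme of $\cM_\theta$ on which $\mu$ is transverse to the zero section.
\end{Lemma}
\begin{proof}
Every $y$ is surjective, so there is no nonzero interior quotient. An interior subgrid $S$ lies in the kernels of the maps $V_{pq}\to\C^n/E_p$. Over $X_w^\circ$ these kernels vanish. Over the open cell of $D_{ab}$ they are supported on $R_{ab}$, because that is where the rank functions of $w$ and $w(a\leftrightarrow b)$ differ. Since $(a,b)$ is a cover,
\begin{equation}\label{eq:empty}
R_{ab}\mbox{ contains no vertex of the form }(w(i),i)\mbox{ or }(w(i)-1,i-1).
\end{equation}
So $\kappa(S)=0$, while $\epsilon(S)>0$ if $S\ne0$. This proves stability, and Lemma~\ref{lem:trans} gives transversality.

We now have a section of $\pi$ over $U$ whose image lies in the smooth locus of $\cM_\theta$. The image contains the open set $\pi^{-1}(X_w^\circ)$, so the section is an open immersion.
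\end{proof}

For $0\le p,q\le n$, define the following sum over covers:
\[\Delta_{pq}=\sum_{w(a)\le p,\ a\le q<b}D_{ab}.\]

\begin{Lemma}\label{lem:classes}
The line bundle $(\det W_{pq})^{-1}$ on $U$ has class $\Delta_{pq}$. On the border, $\Delta_{pq}$ is a Cartier divisor on $X_w$. If $p=w(a)$ and $1\le q\le n$ with $q\ne a$, then
\begin{equation}\label{eq:second}
\Delta_{pq}-\Delta_{p-1,q}-\Delta_{p,q-1}+\Delta_{p-1,q-1}=
\begin{cases}-D_{aq}&\mbox{if $(a,q)$ is a cover,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular, the $\Delta_{pq}$ generate $\mathrm{Cl}(X_w)$.
\end{Lemma}
\begin{proof}
Let $I=\{i\le q:w(i)\le p\}$. The Pl\"ucker coordinate of $W_{pq}$ indexed by $w(I)$ is a section of $(\det W_{pq})^{-1}$ with no zero on $X_w^\circ$.

Fix a cover $(a,b)$. In the ordered basis $e_{w(1)},\ldots,e_{w(n)}$, replace the $a$th vector by $te_{w(a)}+e_{w(b)}$ and the $b$th vector by $e_{w(a)}$. The resulting curve of flags lies in $X_w^\circ$ for $t\ne0$ and meets $D_{ab}\cap U$ at $t=0$. Along this curve $W_{pq}$ is constant unless $a\in I$ and $b\notin I$, that is, unless $w(a)\le p$ and $a\le q<b$. In that case our section has a simple zero at $t=0$, so it vanishes to order exactly one along $D_{ab}$. This proves the first assertion.

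In particular, $\Delta_{nq}$ is the divisor of a Pl\"ucker coordinate of $F_q$. The other border divisors are zero. Formula \eqref{eq:second} is immediate from the definition.
\end{proof}

\subsection{Pluricanonical forms and adjunction}

So far we know nothing about $\cM_\theta$ outside $U$. The closure of $U$ might be nonnormal, or meet components of larger dimension. Two lemmas will rule this out.

Let $f:Z\to X_w$ be the Bott--Samelson resolution for a reduced word of $w$. We use the following standard facts \cite{De,Ra,Br}.
\begin{itemize}
\item The map $f$ is an isomorphism over $X_w^\circ$. The rest of $Z$ is a union of prime divisors $Z_{ab}$ indexed by the inversions of $w$. If $(a,b)$ is a cover, then $Z_{ab}$ maps onto $D_{ab}$; otherwise it is contracted.
\item We have $\omega_Z\cong f^*L\otimes\cO_Z(-\sum Z_{ab})$, where $L=\bigotimes_q\det F_q$.
\item We have $f^*\Delta_{nq}=\sum_{a\le q<b}Z_{ab}$.
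\end{itemize}
By the last fact, for each $\lambda\in\mathbb Z^n$ the Cartier divisor $H_\lambda=\sum_{q<n}(\lambda_q-\lambda_{q+1})\Delta_{nq}$ satisfies $f^*H_\lambda=\sum(\lambda_a-\lambda_b)Z_{ab}$.

\begin{Lemma}\label{lem:forms}
Let $O\subseteq X_w$ be open, let $N\ge1$, and let $\sigma$ be a nonzero section of $\omega_U^N$ on $O\cap U$. Let $E$ be a prime divisor on a normal variety that is proper and birational over $X_w$. If the image of $E$ meets $O$ and has codimension at least two, then the rational $N$-canonical form $\sigma$ has positive order along $E$.
\end{Lemma}
\begin{proof}
By normality, $\sigma$ corresponds to a section $\tau$ of $L^N$ on $O$ with $\mathrm{div}\,\tau\ge N\sum D_{ab}$. The divisor of $\sigma$ on $f^{-1}(O)$ is $f^*\mathrm{div}\,\tau-N\sum Z_{ab}$.

Let $(i,j)$ be an inversion that is not a cover. Take $\lambda_i=1$, $\lambda_j=-1$, and all other entries zero. Then $\lambda_a-\lambda_b\le1$ for every cover $(a,b)$. Hence $\mathrm{div}\,\tau-NH_\lambda$ is an effective Cartier divisor on $O$. Pulling it back gives $f^*\mathrm{div}\,\tau\ge2NZ_{ij}$ on $f^{-1}(O)$.

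Thus $\sigma$ is regular on $f^{-1}(O)$ and vanishes on every $f$-exceptional divisor there. This settles the case where $E$ appears on $Z$. Otherwise $E$ is exceptional over the smooth variety $Z$, and then every regular pluricanonical form vanishes along $E$.
\end{proof}

The next lemma is a form of the usual comparison between the dualizing sheaf of a complete intersection and that of one of its components. We do not assume that the zero scheme has the expected dimension everywhere.

\begin{Lemma}\label{lem:adj}
Let $A$ be a smooth variety, let $\cM\subseteq A$ be the zero scheme of a section of a vector bundle $\cN$, and put $\Omega=\omega_A\otimes\det\cN$. Let $U\subseteq\cM$ be an irreducible open set on which the section is transverse to the zero section, and let $\eta:M\to\cM$ be the normalization of the closure of $U$. Then the adjunction isomorphism $\omega_U\cong\Omega|_U$ extends to an inclusion
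\[\omega_M\subseteq\eta^*\Omega.\]
If this inclusion is an equality, then $\eta$ is an isomorphism onto a connected component of the scheme $\cM$, and $M$ is a local complete intersection.
\end{Lemma}
\begin{proof}
Let $c$ be the rank of $\cN$, so that $\dim M=\dim A-c$. The Koszul complex $\bigwedge^\bullet\cN^*$ of the section maps to $\cO_\cM$, and hence to $\eta_*\cO_M$. Apply $R\mathcal Hom(-,\omega_A)$ and take the $c$th cohomology sheaf. Duality for the finite morphism $M\to A$ gives $\mathcal Ext^c(\eta_*\cO_M,\omega_A)=\eta_*\omega_M$. The $c$th cohomology of the dual Koszul complex is $\Omega|_\cM$, whether or not that complex is exact elsewhere. We obtain $\cO_A$-linear maps
\[\eta_*\omega_M\longrightarrow\Omega|_\cM\longrightarrow\eta_*\eta^*\Omega,\]
of which the second is restriction. On $U$ the composite is the adjunction isomorphism. Since $\omega_M$ and $\eta^*\Omega$ are torsion-free, the inclusion follows.

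If equality holds, the composite is an isomorphism, so $\cO_\cM\to\eta_*\cO_M$ is a split surjection of $\cO_\cM$-modules. Its kernel is then an ideal generated by an idempotent, and $\eta$ is an open and closed immersion. So $M$ has codimension $c$ in $A$ and is locally defined by $c$ equations.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:U}, we may apply Lemma~\ref{lem:adj} to $U\subseteq\cM_\theta\subseteq A_\theta$. The resulting normal variety $M$ is projective over $X_w$, and $M\to X_w$ is an isomorphism over $U$.

Suppose that $M\to X_w$ contracts a prime divisor $E$. By Lemma~\ref{lem:git}, there are an open set $O\subseteq X_w$ meeting the image of $E$, and a section $\sigma$ of some $\eta^*\Omega^N$ on the preimage of $O$, such that $\sigma$ does not vanish along $E$. On $O\cap U$ it is an $N$-canonical form. By Lemma~\ref{lem:forms}, at the generic point of $E$ we have
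\[\sigma\in\omega_M^{N}(-E)\subseteq\eta^*\Omega^N(-E).\]
This is a contradiction, so no divisor is contracted.

It follows that $M\setminus U$ has codimension at least two. The reflexive sheaves $\omega_M$ and $\eta^*\Omega$ agree on $U$, so they are equal. By Lemma~\ref{lem:adj}, $M=M_\theta$, and this variety is a local complete intersection. By Lemma~\ref{lem:git}, its canonical bundle is \eqref{eq:omega} and is nef over $X_w$.

Let $E$ be any exceptional divisor over $M_\theta$. Choose $\sigma$ as above that generates $\omega_{M_\theta}^N$ at the generic point of the center of $E$. The discrepancy of $E$ is $\mathrm{ord}_E(\sigma)/N$, which is positive by Lemma~\ref{lem:forms}. So $M_\theta$ is terminal.

Finally, $\mathrm{Cl}(M_\theta)=\mathrm{Cl}(U)$ is generated by the $\Delta_{pq}$. By Lemma~\ref{lem:classes}, $\Delta_{pq}$ is the class of $\det V_{pq}\otimes(\det F_q)^{-1}$, which is a line bundle on all of $M_\theta$. Hence $M_\theta$ is locally factorial. \qed

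\subsection{Proof of Theorem~\ref{thm:all}}

Modulo Cartier divisors on $X_w$, we have $K_{X_w}=-\sum D_{ab}$, and the relatively ample class $L_\theta$ pushes forward to
\begin{equation}\label{eq:ample}
D_\theta=K_{X_w}+\sum\epsilon_{pq}\Delta_{pq}.
\end{equation}
For a node $\nu=(a<a'<b<b')$, define the box
\[\beta_\nu=\{(p,q):w(a)\le p<w(a'),\ b\le q<b'\}.\]
It is a nonempty subset of $R_{a'b'}$. From the definitions, $\langle\Delta_{pq},\nu\rangle$ is $1$ if $(p,q)\in\beta_\nu$ and $0$ otherwise. In particular, $\nu$ pairs to zero with the $\Delta_{nq}$, and hence with $K_{X_w}$. So $\langle D_\theta,\nu\rangle$ is the sum of the $\epsilon_{pq}$ over $\beta_\nu$. This is positive, and therefore $M_\theta$ is untwisted.

The converse rests on two combinatorial lemmas.

\begin{Lemma}\label{lem:overlap}
If $(a,b)$ and $(a',b')$ are covers and $(w(a),b)\in R_{a'b'}$, then $(a,a',b,b')$ is a node.
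\end{Lemma}
\begin{proof}
We are given $w(b')\le w(a)<w(a')$ and $a'\le b<b'$. Since $a<b<b'$ and $w(b)<w(a)<w(a')$, both weak inequalities are strict. As $(a',b')$ is a cover, we must have $a<a'$ and $w(b)<w(b')$. So the four indices form a $3412$ pattern.

Suppose that $a<i<b'$ and $w(a)>w(i)>w(b')$. If $i<b$, then $(a,b)$ is not a cover, and otherwise $(a',b')$ is not a cover. Hence $(a,b')$ is a cover. The same argument applies to $(a',b)$, with the cases $w(i)<w(a)$ and $w(i)\ge w(a)$.
\end{proof}

\begin{Lemma}\label{lem:cone}
Let $c$ be a linear form on $\mathrm{Cl}(X_w)\otimes\Q$, and put $h(p,q)=c(\Delta_{pq})$. Suppose that $h\ge0$ at the covered vertices and $h=0$ at all other vertices. Then $c$ is a nonnegative combination of the forms $\langle-,\nu\rangle$.
\end{Lemma}
\begin{proof}
We use induction on the size of the support of $h$. If $h=0$, then $c=0$ by Lemma~\ref{lem:classes}. Otherwise, put
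\[g(p,q)=h(p,q)-h(p-1,q)-h(p,q-1)+h(p-1,q-1).\]
By \eqref{eq:empty} and \eqref{eq:second}, a covered vertex at which $g\ne0$ has the form $(w(a),b)$ for a cover $(a,b)$.

Choose a vertex in the support of $h$ that is minimal in the componentwise order. There $g=h>0$, so this vertex is $(w(a),b)$ for a cover $(a,b)$. Among the covers $(a',b')$ with $(w(a),b)\in R_{a'b'}$, choose one that minimizes $w(a')+b'$. By Lemma~\ref{lem:overlap}, $\nu=(a,a',b,b')$ is a node.

We claim that $g$ vanishes on $\beta_\nu$ except at $(w(a),b)$. Any other vertex of $\beta_\nu\subseteq R_{a'b'}$ with $g\ne0$ is $(w(a''),b'')$ for a cover $(a'',b'')$. By Lemma~\ref{lem:overlap}, $(a'',a',b'',b')$ is a node, so $(a'',b')$ and $(a',b'')$ are covers. If $w(a'')>w(a)$, then $(w(a),b)\in R_{a''b'}$. If $b''>b$, then $(w(a),b)\in R_{a'b''}$. Either case contradicts the choice of $(a',b')$, and the claim follows.

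Let $(p,q)\in\beta_\nu$, and sum $g$ over the vertices between $(w(a),b)$ and $(p,q)$. Since $h(w(a)-1,b-1)=0$, we get
\[h(p,q)=h(w(a),b)+h(w(a)-1,q)+h(p,b-1)\ge h(w(a),b).\]
Therefore $c-h(w(a),b)\langle-,\nu\rangle$ satisfies the hypotheses of the lemma and has smaller support.
\end{proof}

By Farkas' lemma, Lemma~\ref{lem:cone} has the following dual form. Any class that pairs nonnegatively with all nodes is a rational combination of the $\Delta_{pq}$ whose coefficients at the covered vertices are nonnegative.

Now let $Y$ be an untwisted minimal model, with a relatively ample class $D$ that is positive on all nodes. Any two minimal models are isomorphic in codimension one \cite[Cor.~3.54]{KM}. So by Theorem~\ref{thm:main}, $Y\to X_w$ contracts no divisor, and we may identify the class groups of $Y$ and $X_w$.

Apply the dual form to $D-\delta\sum\Delta_{pq}$, where $\delta>0$ is small. Modulo Cartier divisors on $X_w$, we obtain $D=\sum\epsilon_{pq}\Delta_{pq}$, where the sum is over interior vertices and $\epsilon_{pq}>0$ at the covered ones. Since $Y$ is $\Q$-factorial and ampleness is an open condition, we may perturb and rescale $\epsilon$ so that $\theta=\kappa+\epsilon$ is admissible and $D$ stays relatively ample. As $K_Y$ is relatively nef, the class $D_\theta$ of \eqref{eq:ample} is relatively ample on $Y$. It is also relatively ample on $M_\theta$. Hence both varieties are isomorphic to $\mathrm{Proj}\bigoplus_m\cO_{X_w}(mkD_\theta)$ for sufficiently divisible $k$. \qed

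\subsection{Proof of Corollaries~\ref{cor:can} and~\ref{cor:small}}

Since $\pi$ contracts no divisor, $\pi_*\omega_{M_\theta}^m=\omega_{X_w}^{[m]}$. Up to a pullback from $X_w$, a power of $\omega_{M_\theta}$ is pulled back from a relatively ample line bundle on $\cM_\kappa$. So $X_w^{\rm can}$ is the normalization of the image of $M_\theta$ in $\cM_\kappa$.

By the relative basepoint-free theorem \cite[Thm.~3.24]{KM}, $\omega_{M_\theta}^m$ is $\pi$-generated for \emph{all} large $m$. Taking two consecutive values shows that $\omega_{M_\theta}$ descends to a line bundle on $X_w^{\rm can}$, which must be its canonical sheaf. Thus $X_w^{\rm can}$ has canonical singularities, so it is Cohen--Macaulay \cite[Thm.~5.22]{KM}, and hence Gorenstein. This proves Corollary~\ref{cor:can}(a).

Near a $\Q$-factorial point of $X_w$, a multiple of $D_\theta$ is principal. Over that neighborhood the trivial bundle is $\pi$-ample. So $\pi$ is finite there, and it is an isomorphism by normality. This proves Corollary~\ref{cor:can}(b).

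Corollary~\ref{cor:small}(a) follows from Theorem~\ref{thm:all} and Totaro's theorem. For (b), let $Y$ be a projective small resolution. It is a minimal model, so it maps to $X_w^{\rm can}$ without contracting a divisor, and $K_Y$ is the pullback of $K_{X_w^{\rm can}}$.

If $M_\theta$ is smooth, then $Y$ and $M_\theta$ are smooth, projective and $K$-equivalent, so they have the same Betti numbers \cite{Wa}. Thus $\dim H^*(M_\theta)=\dim IH^*(X_w)$. By the decomposition theorem and $B$-equivariance, $R\pi_*\Q$ is a sum of shifted intersection complexes of Schubert varieties, one of which is that of $X_w$. There is no room for another summand, so $\pi$ is small.

Lastly, $M_\theta\to X_w^{\rm can}$ is an isomorphism near a $\kappa$-stable point, so the image of that point is a factorial point of $X_w^{\rm can}$. The argument for Corollary~\ref{cor:can}(b) shows that $Y\to X_w^{\rm can}$ is an isomorphism over it. Hence the point is smooth. \qed

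\section{Remarks and Applications}

\subsection{Partial flag varieties}
Let $X$ be a Schubert variety in a partial flag variety, and let $X_w$ be its preimage in $\Fl$. The projection $X_w\to X$ is a Zariski locally trivial bundle of flag varieties. Modulo Cartier divisors, $D_\theta$ is therefore pulled back from a class $D$ on $X$. By flat base change, $M_\theta$ is the pullback of $\mathrm{Proj}\bigoplus_m\cO_X(mkD)$. So $X$ also has a minimal model that is a locally factorial local complete intersection and contracts no divisor.

\subsection{Would subspaces have sufficed?}
The resolutions in \cite{Ze,BW,La} parametrize configurations of subspaces of $\C^n$, so they have finitely many fixed points under the diagonal torus $T$. No construction of that kind can produce minimal models in general.

Take $w=7324651$, which has no node. Use the entries $g_{ij}$ of a lower unitriangular matrix as coordinates near $E_\bullet$. In this chart, $X_w$ is the product of $\C^6$ with the toric variety parametrized by
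\[g_{4j}=uc_j,\qquad g_{ij}=s_izc_j,\qquad g_{i4}=s_iv\qquad(j\le3,\ i\ge5).\]
Let $P$ be the product of the nine parameters. The module $\omega^{[m]}$ is spanned by the monomials of the coordinate ring that are divisible by $P^m$, and so it is generated by the monomials $P^mz^k(uv)^{m-k}$ for $0\le k\le m$. Thus, over this chart, $X_w^{\rm can}$ is the closure of the graph of
\[uv/z=g_{41}g_{74}/g_{71}.\]
This function is $T$-invariant, so the fiber of $X_w^{\rm can}$ over $E_\bullet$ is a projective line of $T$-fixed points. By Borel's fixed point theorem, every minimal model of $X_w$ has infinitely many $T$-fixed points. For the same reason, none of them is dominated by a Bott--Samelson resolution.

\subsection{Determinantal varieties and quiver loci}
A Kazhdan--Lusztig variety is the intersection of $X_w$ with an opposite Schubert cell. The action of a unipotent subgroup of $B$ identifies its product with an affine space with an open subset of $X_w$. Since $\pi$ is $B$-equivariant, the same product decomposition holds in $M_\theta$. So every Kazhdan--Lusztig variety has a minimal model that is a locally factorial local complete intersection and contracts no divisor. This includes matrix Schubert varieties and one-sided ladder determinantal varieties \cite{Fu}, as well as varieties of complexes and all other equioriented type $A$ quiver loci \cite{LM}.

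\subsection{Other types}
Theorem~\ref{thm:main} has no direct analogue for orthogonal groups. In the spinor variety of type $D_5$, the lines through the $B$-fixed point sweep out a Schubert variety which is a cone over $\mathrm{Gr}(2,5)$. It is locally factorial and is not a local complete intersection.

Part of the argument does extend to an orbit closure $X$ of a Dynkin quiver of any type. By \cite[\S9]{HL}, the open orbit is a regular stratum of one of Nakajima's graded quiver varieties. Its points are stable for every weight. For Nakajima's weight, the defining equations are transverse and yield a resolution of $X$ \cite{Na}. Let $\kappa$ be the character of $\Omega$, and form $M$ as in Lemma~\ref{lem:adj} for a small generic perturbation of $\kappa$. For suitable $N$, the semi-invariants of weight $N\kappa$ generate $\eta^*\Omega^N$. They are regular pluricanonical forms on Nakajima's resolution, and hence also on the smooth locus of $M$. This forces equality in Lemma~\ref{lem:adj}. Thus $X$ has a projective birational model that is a normal local complete intersection with canonical singularities and relatively nef canonical bundle. In this generality we make no claim about factoriality or contracted divisors.

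\end{document}
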